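\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Fol}{Fol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[On asymptotic counting for coded subshifts]{On asymptotic counting and entropy for arbitrary coded subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_C$ be the coded subshift generated by a set $C$ of words, and let $L_C$ be its subshift of limits of single code words. Pavlov computed $h(X_C)$ from $h(L_C)$ and a generating function $f_C$, assuming unique decomposition. We show, for every $C$, that the numbers of words and of periodic points of $X_C$ are finite sums of exponential polynomials up to an error $O(e^{n\alpha})$, for each $\alpha>h(L_C)$, and that this range is optimal. We also replace $f_C$ by a function $F_C$ which accounts for ambiguity, and show that $F_C$ continues meromorphically down to the harmonic mean of $h(L_C)$ and the growth rate of $C$, which is again optimal. This function determines the entropy of $X_C$, and it decides Pavlov's critical case.
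\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Coded subshifts, introduced in \cite{BH}, are obtained by freely concatenating words from a fixed list and passing to limits. They have become a standard testing ground for questions about measures of maximal entropy, or MMEs (\cite{Cl}, \cite{CT}, \cite{KSW}, \cite{Pav}). Pavlov \cite{Pav} showed that, for unambiguous codes, one series decides whether concatenation creates entropy. The purpose of this paper is to show that his entropy formula is the first term of an asymptotic expansion, to find how far that expansion goes, and to remove all assumptions on the code.

Some notation is needed for the statements. Let $C$ be an infinite set of nonempty words over a finite alphabet $A$. (Finite sets generate sofic shifts, for which all series below are rational.) Write $C^*$ for the set of finite concatenations of words of $C$, including the empty word, and $B_C\subseteq A^\zz$ for the set of bi-infinite ones. For any set $S$ of words, put $S_n=S\cap A^n$. The \textbf{coded subshift} is $X_C=\overline{B_C}$, and $L_C\subseteq X_C$ consists of the sequences all of whose subwords are subwords of code words. We say that $C$ has \textbf{unique decomposition} if each word of $C^*$ has only one factorization into code words, and \textbf{unique decipherability} if the same holds for each point of $B_C$. (We use the terminology and numbering of the first arXiv version of \cite{Pav}; elsewhere these two names are often interchanged.) Finally, set
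\[
f_C(\alpha)=\sum_{n\ge1}|C_n|e^{-n\alpha},\qquad \gamma_C=\limsup_{n\to\infty}\frac{\ln|C_n|}{n}.
\]
One always has $0\le\gamma_C\le h(L_C)$. Our starting point is the following.

\begin{theorem}\label{pavthm}{\rm(\cite{Pav}, Theorems 1.1--1.3)}
If $f_C(h(L_C))\le1$, then $h(X_C)=h(L_C)$. All MMEs are supported in $L_C$ when the inequality is strict, and this can hold or fail in the case of equality. If $f_C(h(L_C))>1$ and $C$ has unique decomposition, then $h(X_C)$ is the real solution of $f_C(\alpha)=1$.
\end{theorem}

For a subshift $X$, let $\LL_n(X)$ be its set of $n$-letter words, let $p_n(X)$ be the number of $x\in X$ with $\sigma^nx=x$, and put
\[
\Lambda_X(z)=\sum_{n\ge0}|\LL_n(X)|z^n,\qquad \zeta_X(z)=\exp\sum_{n\ge1}p_n(X)\frac{z^n}{n}.
\]
Our first main result passes from the growth rate of $|\LL_n(X_C)|$ to the numbers themselves.

\begin{theorem}\label{main1}
For every $C$, the functions $\Lambda_{X_C}$ and $\zeta_{X_C}$ extend meromorphically to the disc $|z|<e^{-h(L_C)}$. Hence, for each $\alpha>h(L_C)$, there are finitely many $\lambda_j\in\mathbb{C}/2\pi i\zz$, polynomials $P_j$ and integers $m_j$ such that
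\[
|\LL_n(X_C)|=\sum_jP_j(n)e^{n\lambda_j}+O(e^{n\alpha}),\qquad p_n(X_C)=\sum_jm_je^{n\lambda_j}+O(e^{n\alpha}).
\]
\begin{enumerate}
\item[(a)] If $h=h(X_C)>h(L_C)$, there are $\delta>0$, an integer $d\geq 1$ dividing the length of every code word, and a $d$-periodic sequence $c_n\ge1$ such that
\[
|\LL_n(X_C)|=c_ne^{nh}+O(e^{n(h-\delta)}),\qquad p_n(X_C)=d\,\mathbf{1}_{d\mid n}\,e^{nh}+O(e^{n(h-\delta)}).
\]
\item[(b)] If $C$ has unique decipherability, the $\lambda_j$ can be taken to be the complex solutions of $f_C(\lambda)=1$ with $\re\lambda\ge\alpha$. Then $m_j$ is the multiplicity of $\lambda_j$, and $\deg P_j<m_j$.
\item[(c)] For every $\ell>0$, there is a uniquely decipherable $C$ with $\gamma_C=0$ and $h(X_C)>h(L_C)=\ell$ for which neither function extends meromorphically to a larger disc.
\end{enumerate}
\end{theorem}

For ambiguous codes $f_C$ overcounts, and the natural correction is
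\[
F_C(\alpha)=1-\frac1{g_C(\alpha)},\qquad\text{where } g_C(\alpha)=\sum_{n\ge0}|C^*_n|e^{-n\alpha}.
\]
Under unique decomposition, $F_C=f_C$, which is holomorphic for $\re\alpha>\gamma_C$. In general, $F_C$ is at first defined only for large $\re\alpha$. One might expect it always to continue to $\re\alpha>\gamma_C$. This is false, and the true threshold is the harmonic mean
\[
\eta_C=\frac{2\gamma_C\,h(L_C)}{\gamma_C+h(L_C)}\qquad(\eta_C=0\text{ if }h(L_C)=0).
\]

\begin{theorem}\label{main2}
For every $C$, the functions $g_C$ and $F_C$ extend meromorphically to the half-plane $\re\alpha>\eta_C$. For all $0\le\gamma\le\ell<\infty$, there is a set $C$ with $\gamma_C=\gamma$ and $h(L_C)=\ell$ for which the line $\re\alpha=\eta_C$ is a natural boundary.
\end{theorem}

Note that $\eta_C\le\min(2\gamma_C,h(L_C))$. In particular, the growth series of a submonoid of $A^*$ with a subexponential generating set is meromorphic in the whole unit disc, however ambiguous the generators are. With $F_C$ in place of $f_C$, Theorem~\ref{pavthm} extends to all codes, and its undecided case disappears.

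\begin{theorem}\label{main3}
Let $C$ be arbitrary.
\begin{enumerate}
\item[(a)] If $F_C(\alpha)=1$ has a real solution $\alpha>h(L_C)$, then $h(X_C)$ is the largest real solution. Otherwise $h(X_C)=h(L_C)$.
\item[(b)] There is an MME whose support is not contained in $L_C$ if and only if $L_C\ne X_C$ and
\begin{equation}\label{star}
1-F_C(\alpha)=O(\alpha-h(X_C))\quad\text{as }\alpha\downarrow h(X_C).
\end{equation}
Exactly one such MME is then ergodic, and it has full support.
\item[(c)] If $\gamma_C<h(X_C)$, then \eqref{star} is equivalent to $F_C(h(X_C))=1$.
\end{enumerate}
\end{theorem}

In terms of the original function, this gives the following.

\begin{corollary}\label{maincor}
If $f_C(h(L_C))=1$, there is an MME whose support is not contained in $L_C$ if and only if $L_C\ne X_C$, the set $C$ has unique decomposition, and $\sum_n n|C_n|e^{-nh(L_C)}<\infty$. If $f_C(h(L_C))>1$, then $f_C(h(X_C))=1$ if and only if $C$ has unique decomposition.
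\end{corollary}

Proposition 5.1 of \cite{Pav} treats the critical case when $C$ has unique decipherability and $B_C\cap L_C=\varnothing$. Remark 5.2 there suggests that unique decomposition should suffice, and the corollary confirms this.

We now describe the closest earlier work. Uniqueness of the MME when $h(X_C)>h(L_C)$ is due to Climenhaga and Thompson \cite{CT}, and Climenhaga \cite{Cl} obtained statistical properties for unambiguous codes. Kucherenko, Schmoll and Wolf \cite{KSW} weakened the hypothesis for uniqueness, replacing $h(L_C)$ by the residual entropy, which is the supremum of the entropies of measures on $X_C\setminus B_C$. Their work and its continuations \cite{KLW}, \cite{Hed} assume that points of $B_C$ factor uniquely, and they concern entropy, pressure and measures rather than exact counting. Example~\ref{ex1} shows that Theorem~\ref{main1} fails with the residual entropy in place of $h(L_C)$.

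The factor $1/(1-f_C)$ in the zeta function of a uniquely decipherable code is classical \cite{Kel}, so the new point in Theorem~\ref{main1}(b) is the count of words. Buzzi \cite{Buz} continued the zeta function of a subshift of quasi-finite type up to its constraint entropy. That entropy is not controlled by $L_C$: it is $\ln2$ for the code $\{0\}\cup\{1,2\}^2$, whose $L_C$ is empty (\cite{Buz}, proof of Lemma 1).

Theorems~\ref{main1} and \ref{main3} rest on two auxiliary results about general subshifts. They involve a subshift $K(X)\subseteq X$, defined in Section~\ref{defs}, which depends only on $X$ and satisfies $K(X_C)\subseteq L_C$ for every $C$. They can therefore apply even when $L_C=X_C$.

\begin{theorem}\label{aux1}
For every subshift $X$, the functions $\Lambda_X$ and $\zeta_X$ extend meromorphically to $|z|<e^{-h(K(X))}$.
\end{theorem}

\begin{theorem}\label{aux2}
If $X$ is irreducible and $K(X)\ne X$, then $X$ has a synchronizing word, and every ergodic MME whose support is not contained in $K(X)$ has full support.
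\end{theorem}

Once Theorem~\ref{aux2} is known, we study MMEs through a countable graph, as Thomsen \cite{Th} did for synchronized systems. We make no claim about the MMEs inside $K(X)$, which is all of $X$ when there is no synchronizing word.

\section{General definitions}\label{defs}

Measures are shift-invariant Borel probability measures. The language $\LL(X)$ of a subshift includes the empty word, and $h(\varnothing)=-\infty$. We recall that $|\LL_n(X)|\ge e^{nh(X)}$, and that almost every ergodic component of an MME is an MME. The \textbf{growth rate} of a set $S$ of words is $\limsup\frac1n\ln|S_n|$.

\begin{definition}
A subshift $X$ is \textbf{irreducible} if for all $u,v\in\LL(X)$ there is $t$ with $utv\in\LL(X)$.
\end{definition}

The language of $X_C$ is the set of subwords of words in $C^*$, so $X_C$ is irreducible. The boundaries between consecutive code words in a concatenation will be called \textbf{cuts}.

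\begin{definition}
The \textbf{follower set} of $w\in\LL(X)$ is $\Fol(w)=\{v: wv\in\LL(X)\}$. A nonempty word $s\in\LL(X)$ is \textbf{synchronizing} if $\Fol(ws)=\Fol(s)$ whenever $ws\in\LL(X)$.
\end{definition}

\begin{definition}
A word $u\in\LL(X)$ has \textbf{finite rank} if
\[
Q_u=\{\Fol(wu): wu\in\LL(X)\}
\]
is finite. We let $K(X)$ be the subshift of points of $X$ with no subword of finite rank.
\end{definition}

Since $\Fol(wub)=\{v: bv\in\Fol(wu)\}$, a word of $\LL(X)$ with a subword of finite rank has finite rank. Likewise, a word of $\LL(X)$ with a synchronizing subword is synchronizing.

\begin{lemma}\label{growth}{\rm(\cite{CP}, Lemma 2.7)}
If a set $S$ of words is closed under subwords, then its growth rate is the entropy of the subshift of sequences all of whose subwords lie in $S$.
\end{lemma}

We write $W$ for the set of subwords of code words. By the lemma, $W$ has growth rate $h(L_C)$.

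We use three facts about a power series $\sum a_nz^n$ with positive radius of convergence.
\begin{itemize}
\item If it is meromorphic near the closed disc $|z|\le e^{-\alpha}$, then subtracting principal parts gives $a_n=\sum P_j(n)e^{n\lambda_j}+O(e^{n\alpha})$. Here the $e^{-\lambda_j}$ are the poles in that disc, and $\deg P_j$ is less than the order of the pole.
\item (Pringsheim) If $a_n\ge0$ and the radius is finite, the positive point of the circle of convergence is singular.
\item (Fabry, see \cite{Rem}) If the exponents $n_1<n_2<\cdots$ of the nonzero terms satisfy $n_k/k\to\infty$, the circle of convergence is a natural boundary.
\end{itemize}

\section{Countable-state topological Markov chains}\label{markov}

For any nonempty set $R$ of nonempty words, the \textbf{loop graph} $G_R$ has a base vertex $o$ and, for each $r\in R$, a loop at $o$ of length $|r|$ labeled by $r$. The loops meet only at $o$. Reading labels maps the shift $E(G_R)$ of bi-infinite paths onto $B_R$, and this map is a Borel isomorphism when $R$ has unique decipherability.

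Suppose that $f_R(h)\le1$. We call $R$ \textbf{positive recurrent at $h$} if $f_R(h)=1$ and $\sum_n n|R_n|e^{-nh}<\infty$. By monotone convergence of the difference quotients, this is equivalent to
\begin{equation}\label{posrec}
1-f_R(\alpha)=O(\alpha-h)\quad\text{as }\alpha\downarrow h.
\end{equation}
We need Gurevich's theorem in the following form.

\begin{theorem}\label{gur}{\rm(\cite{Gur}; see also \cite{Rue})}
If $f_R(h)\le1$, then $E(G_R)$ carries a measure of entropy $h$ if and only if $R$ is positive recurrent at $h$. That measure is then unique and ergodic.
\end{theorem}

We will apply this to a code different from $C$. Let $s$ be a synchronizing word of an irreducible subshift $X$. A \textbf{return word} is a nonempty word $r$ such that $sr\in\LL(X)$ and $s$ occurs in $sr$ exactly twice, as a prefix and as a suffix.

\begin{lemma}\label{return}
The set $R$ of return words has unique decomposition and unique decipherability, and
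\[
R^*=\{v: sv\in\LL(X)\text{ and $sv$ ends with }s\}.
\]
There is at most one ergodic MME with $\mu([s])>0$, and there is one if and only if \eqref{posrec} holds with $h=h(X)$.
\end{lemma}

\begin{proof}
Since $s$ is synchronizing, the displayed set is closed under concatenation. Each of its words $v$ factors into return words by cutting $sv$ after each occurrence of $s$. Conversely, in $sr_1\cdots r_k$, and so in any bi-infinite concatenation of return words, the occurrences of $s$ end exactly at the cuts. This proves the first sentence. It also shows that $B_R$ is the set of points of $X$ in which $s$ occurs infinitely often in both directions.

As $R^*\subseteq\LL(X)$, the series $g_R=\sum_k f_R^k$ converges for $\alpha>h(X)$, so $f_R(h(X))\le1$. By Poincar\'e recurrence, an ergodic measure has $\mu([s])>0$ if and only if $\mu(B_R)=1$. Now apply Theorem~\ref{gur} through the label map.
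\end{proof}

\section{Proofs}\label{proofs}

We drop the subscript $C$ from $X_C$, $L_C$ and $B_C$, and write $\LL$ for $\LL(X)$. We begin with the link between codes and finite rank.

\begin{lemma}\label{rank}
Every $u\in\LL(X_C)\setminus W$ has finite rank. Hence $K(X_C)\subseteq L_C$.
\end{lemma}

\begin{proof}
Every occurrence of $u$ in a concatenation has a cut in its interior. So $wuv\in\LL$ if and only if there is a splitting $u=u'u''$ such that $wu'$ is a suffix, and $u''v$ a prefix, of some word of $C^*$. Therefore $\Fol(wu)$ is determined by the set of splittings for which the first condition holds, and there are finitely many such sets.
\end{proof}

The next proposition reduces both counting problems to finite matrices. The treatment of periodic points adapts the alternating product used for sofic shifts (\cite{Man}; \cite{LM}, Section 6.4), in the exterior power form of \cite{Bea}.

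\begin{proposition}\label{matrix}
Let $X$ be a subshift and let $U\subseteq\LL_m$ consist of words of finite rank. Let $T$ be the set of words of $\LL$ with no subword in $U$, and let $\theta$ be its growth rate. There are finitely many finite square matrices $M_j(z)$ with $M_j(0)=0$, vectors $a(z),b(z)$ and a zero-free function $\zeta_0(z)$, all holomorphic on $|z|<e^{-\theta}$, such that
\[
\Lambda_X=\sum_n|T_n|z^n+a\,(I-M_1)^{-1}b,\qquad \zeta_X=\zeta_0\prod_{j\ge1}\det(I-M_j)^{(-1)^j}.
\]
\end{proposition}

\begin{proof}
Form a graph with vertex set $U$ as follows. There is an edge $e$ from $u$ to $u'$, with nonempty label $r$ and length $|e|=|r|$, whenever $ur\in\LL$ ends with $u'$ and has no occurrence of a word of $U$ other than its prefix $u$ and its suffix $u'$. Deleting the last letter of $r$ gives a word of $T$, so at most $|A||T_{n-1}|$ edges of length $n$ leave each vertex.

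The edge $e$ defines a partial map $\tau_e:Q_u\to Q_{u'}$. It is defined at $\Phi$ when $r\in\Phi$, and its value there is $\{v: rv\in\Phi\}$. Thus it sends $\Fol(wu)$ to $\Fol(wur)$. We identify $\tau_e$ with its $Q_u\times Q_{u'}$ matrix of zeros and ones. Let $\wedge^j\tau_e$ be its matrix of $j\times j$ minors. The operation $\wedge^j$ is multiplicative, and these minors lie in $\{0,\pm1\}$. Let $M_j(z)$ be the block matrix with $(u,u')$ block
\[
\sum_{e:u\to u'}z^{|e|}\wedge^j\tau_e .
\]
It is holomorphic on $|z|<e^{-\theta}$, and it is empty for $j>\max_u|Q_u|$.

\emph{Words.} Split a word of $\LL\setminus T$ after each occurrence of a word of $U$. This writes it uniquely as $pr_1\cdots r_kt$ with $k\ge0$, where
\begin{itemize}
\item $p\in\LL$ has just one occurrence of a word of $U$, namely a suffix $u_0$;
\item $r_1,\dots,r_k$ label a path from $u_0$ to some vertex $u_k$;
\item $u_kt$ has no occurrence of a word of $U$ other than its prefix.
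\end{itemize}
Conversely, a word of this form lies in $\LL$ exactly when the successive maps $\tau_e$ are defined on $\Fol(p)$ and the resulting set contains $t$. Let the $(u,\Phi)$ entry of the row vector $a$ be $\sum z^{|p|}$, over such $p$ ending in $u$ with $\Fol(p)=\Phi$. Let the $(u,\Phi)$ entry of the column vector $b$ be $\sum z^{|t|}$, over those $t\in\Phi$ which satisfy the third condition with $u_k=u$. This gives the formula for $\Lambda_X$. The vectors are holomorphic on the disc because $t$, and $p$ without its last letter, lie in $T$.

\emph{Periodic points.} At most $|T_n|$ points of period $n$ contain no word of $U$. So the zeta function $\zeta_0$ of these points is holomorphic and zero-free on the disc. Any other point of period $n$, split as above, gives a closed path $e_1\cdots e_k$ of total length $n$, together with one of $|e_1|$ positions for the origin in the label of $e_1$.

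Conversely, take such a path, based at $u$ and with label $v$, and such a position. They define a shift $x$ of $v^\infty$. Since $uv$ ends with $u$, all the words $uv^i$ occur in $x$, and splitting $x$ recovers the path and the position. Put $\tau=\tau_{e_1}\cdots\tau_{e_k}$. Then $x\in X$ if and only if $uv^i\in\LL$ for all $i$, which holds if and only if $\tau$ is not nilpotent. A partial self-map of a finite set is either nilpotent or has a cycle, and in the second case its matrix has eigenvalue $1$. Therefore
\begin{equation}\label{indicator}
\mathbf{1}_{x\in X}=1-\det(I-\tau)=\sum_{j\ge1}(-1)^{j+1}\tr\wedge^j\tau .
\end{equation}
Summing over paths and positions yields
\[
\frac{z\zeta_X'}{\zeta_X}=\frac{z\zeta_0'}{\zeta_0}+\sum_{j\ge1}(-1)^{j+1}\tr\big(zM_j'(I-M_j)^{-1}\big),
\]
which integrates to the formula for $\zeta_X$.
\end{proof}

We now prove the two auxiliary theorems.

\begin{proof}[Proof of Theorem~\ref{aux1}]
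Let $S$ be the set of words of $\LL$ which do not have finite rank. It is closed under subwords, so it has growth rate $h(K(X))$ by Lemma~\ref{growth}. Apply Proposition~\ref{matrix} with $U=\LL_m\setminus S$. Then $|T_n|\le|A|^m|S_m|^{\lfloor n/m\rfloor}$, so
\begin{equation}\label{theta}
\theta\le\tfrac1m\ln|S_m|.
\end{equation}
The determinants equal $1$ at $z=0$, so both functions are meromorphic on $|z|<e^{-\theta}$. Now let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{aux2}]
Since $K(X)\neq X$, some nonempty word $u$ has finite rank. Following Bertrand \cite{Ber}, choose $w$ such that $\Fol(wu)$ is minimal in $Q_u$ under inclusion. Extending a word to the left can only shrink its follower set, so $wu$ is synchronizing. By irreducibility, every word of $\LL$ is a subword of a synchronizing word.

It therefore suffices to prove the following: if $\mu$ is ergodic, $u$ has finite rank, $s$ is synchronizing, $\mu([u])>0$ and $\mu([s])=0$, then $h(\mu)<h(X)$. We use the familiar device of gaining entropy by sparse insertions.

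Let $\mathcal{F}\subseteq Q_u$ be the finite set of follower sets of words which contain $s$ and end with $u$. For $\Phi\in\mathcal{F}$, choose such a word $y_\Phi$ with follower set $\Phi$. Then choose $t$ with $y_\Phi ty_\Phi\in\LL$, and put $v_\Phi=ty_\Phi$. The word $v_\Phi$ contains $s$ and belongs to $\Phi$. As $y_\Phi$ is synchronizing,
\begin{equation}\label{insert}
\Fol(y)=\Phi\quad\Longrightarrow\quad\Fol(yv_\Phi)=\Phi .
\end{equation}
Put $b=\max_\Phi|v_\Phi|$ and $\beta=\mu([u])/2$. Let $\Omega_n$ be the set of words in $\LL_n$ which avoid $s$ and have at least $\beta n$ occurrences of $u$. By the ergodic theorem and the Shannon--McMillan--Breiman theorem, $\liminf\frac1n\ln|\Omega_n|\ge h(\mu)$.

Fix $0<\epsilon<\beta$ and put $k=\lfloor\epsilon n\rfloor$. For each $w\in\Omega_n$, fix a word $y$ containing $s$ with $yw\in\LL$. Choose any $k$ prefixes $w'$ of $w$ which end with $u$, and after each one insert the block $v_\Phi$, where $\Phi=\Fol(yw')$. By \eqref{insert} and induction, the new word is in $\LL$. Its length is between $n$ and $n+kb$.

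Every occurrence of $s$ in the new word meets an inserted block, so there are at most $2kb$ occurrences. To undo the insertions, it is enough to know which occurrences are the first in their blocks, their offsets in the blocks, and the lengths of the blocks. So each new word arises in at most $c^k$ ways, where $c=4^bb^2$. Hence
\[
|\Omega_n|(\beta/\epsilon)^k\le|\Omega_n|\binom{\lceil\beta n\rceil}{k}\le c^k(kb+1)|\LL_{n+kb}|.
\]
Passing to growth rates gives
\[
h(\mu)+\epsilon\ln(\beta/\epsilon)\le h(X)+\epsilon\big(\ln c+b\,h(X)\big).
\]
For small $\epsilon$, this forces $h(\mu)<h(X)$.
\end{proof}

We return to coded subshifts.

\begin{proof}[Proof of Theorem~\ref{main1}]
The continuation follows from Theorem~\ref{aux1} and Lemma~\ref{rank}. The expansions follow by subtracting principal parts from $\Lambda_X$ and from $z\zeta_X'/\zeta_X$. Part (c) is Example~\ref{ex1}.

(a) Since $K(X)\subseteq L\ne X$, there is a synchronizing word, and we extend it to a synchronizing word $s\in C^*$. As $h>h(L)\geq h(K(X))$, Theorem~\ref{aux2} shows that every ergodic MME has full support. So the subshift of points of $X$ avoiding $s$ has entropy less than $h$.

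Apply Proposition~\ref{matrix} with $U=\{s\}$. Then $\theta<h$ by Lemma~\ref{growth}. Since $|Q_s|=1$, the only matrix is the scalar $M_1(z)=\sum|R_n|z^n$, where $R$ is the set of return words. The series $\Lambda_X$ is singular at $e^{-h}$, so $M_1(e^{-h})=1$. Let $d$ be the greatest common divisor of the lengths of return words. As $M_1$ has nonnegative coefficients, the zeros of $1-M_1$ in $|z|\le e^{-h}$ are exactly the points $\omega e^{-h}$ with $\omega^d=1$, and they are simple. A slightly larger disc contains no other zero. This gives both formulas, and $c_n\ge1$ because $|\LL_n|\ge e^{nh}$. Finally, for $w\in C$ both $s$ and $ws$ lie in $R^*$, so $d$ divides $|w|$.

(b) Apply Proposition~\ref{matrix} with $U=\LL_m\setminus W$. Consider a closed path based at $u$, with label $v$ and matrix $\tau$, such that $x=v^\infty$ lies in $X$. We make the following claim.

\emph{The point $x$ lies in $B$. Moreover, if a concatenation of code words contains $uv^m$, then one of its cuts inside this word corresponds to a cut of the unique factorization of $x$.}

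Indeed, $uv^m$ contains $m+1$ copies of $u$ spaced $|v|$ apart, and each has a cut in its interior. Two of these cuts have the same offset within $u$. The word between them is in $C^*$ and its length is a multiple of $|v|$, so repeating it factors $x$. This proves the claim.

It follows that $y=uv^{3m}$ is synchronizing. To see this, suppose that $wy$ and $yt$ are in $\LL$, and note that the first and last copies of $uv^m$ in $y$ are disjoint. A concatenation containing $wy$ shares a cut with $x$ in the first copy. A concatenation containing $yt$ shares a cut with $x$ in the last copy. Joining the two along the factorization of $x$ shows that $wyt\in\LL$.

Consequently, the partial map $\tau^{3m}$ takes only the value $\Fol(y)$, and its matrix has rank at most one. So $\tau$ has at most one nonzero eigenvalue, counted with multiplicity, and $\tr\wedge^j\tau=0$ for $j\ge2$. The same is true when $x\notin X$, since $\tau$ is then nilpotent. Only the term $j=1$ of \eqref{indicator} survives, and so $\zeta_X=\zeta_0/\det(I-M_1)$. Thus $\Lambda_X/\zeta_X$ is holomorphic on $|z|<e^{-\theta}$. Using \eqref{theta} with $S=W$ and letting $m\to\infty$, we find that it is holomorphic on $|z|<e^{-h(L)}$.

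The claim, applied for all $m$, also shows that each periodic point of $X\setminus L$ lies in $B$. So at most $|W_n|$ points of period $n$ lie outside $B$. The periodic points of $B$ correspond bijectively to those of $E(G_C)$, and therefore have zeta function $1/(1-\phi)$, where $\phi(z)=\sum|C_n|z^n$. Hence, on $|z|<e^{-h(L)}$, the function $(1-\phi)\zeta_X$ is holomorphic and zero-free, and $(1-\phi)\Lambda_X$ is holomorphic. Since $\phi(e^{-\lambda})=f_C(\lambda)$, this proves (b).
\end{proof}

Theorem~\ref{main2} needs a different method, because it must reach below $h(L)$. We use a matrix-valued version of the cluster method of Goulden and Jackson \cite{GJ}. Fix $m\ge4$, and call a code word \textbf{long} if its length exceeds $m$. Call a nonempty word $w$ an \textbf{$m$-cluster} if every two adjacent positions of $w$ lie in a common occurrence, within $w$, of a long code word. In particular, single letters are $m$-clusters. The harmonic mean enters through the following count.

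\begin{lemma}\label{clusters}
For every $\alpha>\eta_C$ and all sufficiently large $m$, the set of $m$-clusters has growth rate less than $\alpha$.
\end{lemma}

\begin{proof}
Choose $\epsilon>0$ such that $\gamma'=\gamma_C+\epsilon$ and $\ell'=h(L)+\epsilon$ satisfy
\[
\eta':=\frac{2\gamma'\ell'}{\gamma'+\ell'}<\alpha .
\]
Choose $\kappa\ge1$ with $|W_j|\le\kappa e^{\ell'j}$ for all $j\geq 0$. Let $m$ be so large that $|C_j|\le e^{\gamma'j}$ for $j>m$.

The positions of a cluster of length $n\ge2$ are covered by occurrences of long code words. Take a minimal cover, given by intervals $J_1,\dots,J_k$ listed from left to right. By minimality, $J_i\cap J_{i'}=\varnothing$ when $|i-i'|\ge2$. So $t=\sum|J_i|\le2n$ and $k\le2n/m$. Such a family of intervals is determined by its left and right endpoints. There are therefore at most $e^{2nH(2/m)}$ families, where $H$ is the binary entropy function with natural logarithms.

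Fix a family, and let $\nu$ be the number of words of length $n$ which have a code word on every $J_i$. Choosing these code words independently gives
\begin{equation}\label{first}
\nu\le e^{\gamma't}.
\end{equation}
Alternatively, choose the code words on the intervals of odd index, whose total length we call $t_1$. The remaining $n-t_1$ positions form one subinterval of each interval of even index, and each such subinterval carries a word of $W$. So $\nu\le\kappa^{\lfloor k/2\rfloor}e^{\gamma't_1+\ell'(n-t_1)}$. Multiplying by the same bound with odd and even exchanged gives
\begin{equation}\label{second}
\nu^2\le\kappa^ke^{\gamma't+\ell'(2n-t)}.
\end{equation}
Raise \eqref{first} to the power $\ell'-\gamma'\geq 0$, raise \eqref{second} to the power $\gamma'$, and multiply. The variable $t$ cancels, leaving $\nu^{\gamma'+\ell'}\le\kappa^{k\gamma'}e^{2\gamma'\ell'n}$. Hence $\nu\le\kappa^ke^{\eta'n}$.

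The growth rate of the $m$-clusters is thus at most $\eta'+2H(2/m)+(2/m)\ln\kappa$, which is less than $\alpha$ for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
The second assertion is Example~\ref{ex2}. For the first, fix $\epsilon>0$. Choose $m$ so large that the $m$-clusters have growth rate less than $\eta_C+\epsilon$, and that
\begin{equation}\label{mlarge}
\frac{2e^{-\epsilon(m+1)}}{1-e^{-\epsilon}}\le\frac12 .
\end{equation}

Let $V$ be the finite set consisting of $o$ and the vertices of $G_C$ on loops of length at most $m$. For $Z\subseteq V$ and a word $w$, let $Z\cdot w$ be the set of vertices of $V$ at which some path starting in $Z$ and labeled $w$ ends. These paths may use long loops. Then $w\in C^*$ if and only if $o\in\{o\}\cdot w$. Let $M(w)$ be the $2^V\times2^V$ matrix of the map $Z\mapsto Z\cdot w$. Each of its rows has a single nonzero entry, equal to $1$, so $\|M(w)\|=1$ in the maximum row sum norm. The empty word has matrix $I$.

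Suppose that a path from $V$ to $V$ labeled $uv$ is outside $V$ after reading $u$. It is then inside a long loop, which it must traverse completely. Therefore
\begin{equation}\label{mult}
M(uv)=M(u)M(v)
\end{equation}
unless some occurrence of a long code word in $uv$ meets both $u$ and $v$.

Regard $M$ as an element of the ring of matrix-valued functions on words, with product $(P*P')(w)=\sum_{w=uv}P(u)P'(v)$. It has an inverse $N$, whose value at the empty word is $I$, and otherwise
\[
N(w)=\sum_{w=u_1\cdots u_k}(-1)^kM(u_1)\cdots M(u_k),
\]
where the sum is over all factorizations into nonempty words. We need two properties of $N$.

First, \emph{$N(w)=0$ if $w$ is nonempty and not an $m$-cluster.} In this case some two adjacent positions lie in no common occurrence of a long code word. Adding or removing the division between them is an involution on factorizations. It reverses the sign, and by \eqref{mult} it preserves the matrix product.

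Second, \emph{$\|N(w)\|\le4e^{\epsilon|w|}$ for all $w$.} Let $D$ take the value $I$ at the empty word, $-M(a)$ at each letter $a$, and $0$ elsewhere. Write $D*M=1+E$. Then $E$ vanishes at the empty word, and $E(aw)=M(aw)-M(a)M(w)$. So $\|E(w)\|\le2$, and \eqref{mult} shows that $E(w)=0$ when $|w|\le m$. Now
\[
N=(1+E)^{-1}*D=\sum_{k\ge0}(-E)^{*k}*D .
\]
A factorization of a given word is determined by the lengths of its factors. Hence $\|N(w)\|$ is at most the coefficient of $t^{|w|}$ in
\[
(1+t)\sum_{k\ge0}\Big(\frac{2t^{m+1}}{1-t}\Big)^k .
\]
This series has nonnegative coefficients, and by \eqref{mlarge} its value at $t=e^{-\epsilon}$ is at most $4$. The bound follows.

By these two properties, $\widehat N(z)=\sum_wN(w)z^{|w|}$ is holomorphic on $|z|<e^{-\eta_C-2\epsilon}$, with $\widehat N(0)=I$. Near $0$, the series $\widehat M(z)=\sum_wM(w)z^{|w|}$ is the inverse of $\widehat N(z)$, so it extends meromorphically to that disc. Finally, $g_C(\alpha)$ is the sum of the entries of $\widehat M(e^{-\alpha})$ in the row $\{o\}$ and the columns $Z\ni o$. As $\epsilon$ was arbitrary and $g_C\not\equiv0$, both $g_C$ and $F_C$ extend as claimed.
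\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
(a) Let $h_*$ be the growth rate of $C^*$. Since $C^*\cup W\subseteq\LL\subseteq WC^*W$, we have $h(X)=\max(h_*,h(L))$. The solutions of $F_C=1$ are the poles of $g_C$, and none has real part greater than $h_*$. If $h_*>h(L)$, then $h_*>\eta_C$, so $h_*$ is a pole by Pringsheim's theorem and Theorem~\ref{main2}. This proves (a).

(b) We may assume that $L\ne X$, so that some word of $\LL$ is not in $W$. By Lemma~\ref{rank}, Theorem~\ref{aux2} and irreducibility, there is a synchronizing word $s\in C^*\setminus W$. Let $R$ be its set of return words.

By Theorem~\ref{aux2}, an ergodic MME whose support is not contained in $L$ has full support, and so has $\mu([s])>0$. Conversely, $[s]\cap L=\varnothing$. By Lemma~\ref{return} and the ergodic decomposition, it remains to show that \eqref{star} is equivalent to \eqref{posrec} with $h=h(X)$.

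The map $v\mapsto vs$ sends $C^*$ injectively into $R^*$. In the other direction, let $v\in R^*$. Then $svs\in\LL$, and a concatenation containing this word has a cut inside each of the two displayed copies of $s$. So $s'vs''\in C^*$ for some nonempty suffix $s'$ and some nonempty prefix $s''$ of $s$. Hence, for $\alpha>h(X)$,
\[
e^{-|s|\alpha}g_C(\alpha)\le g_R(\alpha)\le|s|^2e^{2|s|\alpha}g_C(\alpha).
\]
Since $1-F_C=1/g_C$ and $1-f_R=1/g_R$, the two conditions are equivalent.

(c) If $\gamma_C<h(X)$, then $\eta_C<h(X)$. So $F_C$ is meromorphic near $h(X)$, and the equivalence follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
We first note that \emph{if $f_C(\alpha)\le1$ and unique decomposition fails, then the series $g_C(\alpha)$ converges.} Indeed, there is then a relation $c_1\cdots c_i=c_1'\cdots c_j'$ between code words with $|c_1|>|c_1'|$. For each word of $C^*$, select the factorization whose sequence of lengths is lexicographically least. It never has $c_1,\dots,c_i$ as consecutive terms. Put $q=e^{-\alpha|c_1\cdots c_i|}$. Grouping terms into blocks of $i$ gives
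\[
g_C(\alpha)\le\sum_{k\ge0}(1-q)^{\lfloor k/i\rfloor}<\infty .
\]

Suppose that $f_C(h(L))=1$. Then $g_C\le1/(1-f_C)$ on $(h(L),\infty)$, so $h(X)=h(L)$. Without unique decomposition, $g_C(h(X))$ is finite, and \eqref{star} fails. With it, $F_C=f_C$, and \eqref{star} says that $C$ is positive recurrent at $h(L)$. Now apply Theorem~\ref{main3}(b).

Suppose instead that $f_C(h(L))>1$. Under unique decomposition, $f_C(h(X))=1$ by Theorem~\ref{pavthm}. Conversely, if $f_C(h(X))=1$, then $h(X)>h(L)$, so $h(X)$ is a pole of $g_C$. The series $g_C(h(X))$ then diverges, which forces unique decomposition.
\end{proof}

\section{Examples}\label{examples}

Two examples complete the proofs of Theorems~\ref{main1} and \ref{main2}. In both, $\langle$, $\rangle$ and $0$ are new symbols. We use the fact that subshifts of every finite nonnegative entropy exist, for instance $\beta$-shifts and a fixed point.

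\begin{example}\label{ex1}
Let $\ell>0$. Take a subshift $Y_0$ of entropy $\ell$ over an alphabet $D$ with $|D|>e^\ell$, and let $D'$ be a disjoint copy of $D$. Let $\Pi_k$ be the finite set of shifts of the sequences
\[
(w_1a_1\cdots w_ka_k)^\infty,\qquad w_i\in\LL_k(Y_0),\ a_i\in D'.
\]
Let $Y$ be the closure of $\bigcup_k\Pi_k$; it contains $Y_0$. A point of $Y$ outside $\bigcup_k\Pi_k$ has at most one letter from $D'$, and it lies in $Y_0$ if it has none. So every ergodic measure on $Y$ is periodic or is supported in $Y_0$, and $h(Y)=\ell$. Enumerate $\LL(Y)$ as $v_1,v_2,\dots$, and put
\[
C=D\cup\{\langle\,0^iv_i0^i\,\rangle: i\ge1\}.
\]
The brackets give unique decipherability. Clearly $\gamma_C=0$ and $h(X)\ge\ln|D|>\ell$. The numbers $|W_n|$ and $|\LL_n(Y)|$ agree up to a polynomial factor, so $h(L)=\ell$.

Let $T$ be the set of words of $\LL$ which have no bracket and are not in $D^*$. Then $T\subseteq W$. The remaining words of $\LL$ are exactly the products of a proper suffix of a code word, a word of $C^*$, and a proper prefix of a code word. The factors may be empty, and they are unique. The padding by zeros leaves at most $n+1$ proper prefixes, and at most $n+1$ proper suffixes, of length $n$. So their generating functions $P$ and $S$ are holomorphic in the unit disc, as is $\phi(z)=\sum|C_n|z^n$. Let $q_n$ be the number of points of period $n$ in $X\setminus B$. Then
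\[
\Lambda_X=\sum_n|T_n|z^n+\frac{SP}{1-\phi},\qquad \frac{z\zeta_X'}{\zeta_X}=\sum_nq_nz^n+\frac{z\phi'}{1-\phi}.
\]
A periodic point of $X$ which contains a bracket, or lies in $D^\zz$, belongs to $B$. So $q_n\le|T_n|\le|W_n|$, and the two sums over $n$ converge for $|z|<e^{-\ell}$.

If $\Lambda_X$ or $\zeta_X$ were meromorphic on a larger disc, the corresponding sum would be too. In either case, $q_ne^{-n\ell}$ would be bounded by a polynomial in $n$. However, $\Pi_k\subseteq X\setminus B$, so for $n=k(k+1)$ we have
\[
q_n\ge|D|^ke^{k^2\ell}=(|D|e^{-\ell})^k\,e^{n\ell}.
\]
This is a contradiction, and Theorem~\ref{main1}(c) follows.

By Poincar\'e recurrence, an ergodic measure with $\mu(B)=0$ is supported in $Y\cup\{0^\infty\}$. Since $Y_0\subseteq B$, it is periodic. So the residual entropy of this code is zero.
\end{example}

\begin{example}\label{ex2}
Let $0\le\gamma\le\ell$, and choose $\theta\in[0,1]$ with $\gamma=\theta\ell$. Take a subshift $Y$ of entropy $\ell$ with alphabet $D$, and a copy $Y'$ of it with a disjoint alphabet $D'$. Choose strictly increasing sequences of integers $a_j,b_j\ge2$ such that
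\[
\frac{a_j}{a_j+b_j}\to\theta,\qquad a_{j+1}+b_{j+1}>2(2a_j+b_j).
\]
Put $y_j=\langle\,0^{b_j-2}\,\rangle$ and $q_j=|\LL_{a_j}(Y)|$, and define
\[
C=D\cup D'\cup\{uy_j: j\ge1,\ u\in\LL_{a_j}(Y)\}\cup\{y_jv: j\ge1,\ v\in\LL_{a_j}(Y')\}.
\]
Since $a_j^{-1}\ln q_j\to\ell$, we have $\gamma_C=\gamma$. Again $|W_n|$ and $|\LL_n(Y)|$ agree up to a polynomial factor, so $h(L)=\ell$.

Let $w$ be a concatenation of letters of $D\cup D'$ and blocks $y_j$. For a block $y_j$ in $w$, let $\lambda\in\{0,1\}$ record whether it is immediately preceded by a word of $\LL_{a_j}(Y)$. Let $\rho\in\{0,1\}$ record whether it is immediately followed by a word of $\LL_{a_j}(Y')$. The neighboring words used by different blocks never overlap, because $D\cap D'=\varnothing$. Hence
\[
\mathbf{1}_{w\in C^*}=\prod_{\text{blocks}}(\lambda+\rho-\lambda\rho).
\]
The right side counts the factorizations of $w$ into code words and words $uy_jv$, with $u\in\LL_{a_j}(Y)$ and $v\in\LL_{a_j}(Y')$, where each factor of the second kind carries a sign $-1$. Summing over $w$ gives $g_C(\alpha)=1/(1-\psi(e^{-\alpha}))$ for large $\alpha$, where
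\[
\psi(z)=2|D|z+\sum_{j\ge1}\big(2q_jz^{a_j+b_j}-q_j^2z^{2a_j+b_j}\big).
\]
Thus $F_C(\alpha)=\psi(e^{-\alpha})$. The exponents in $\psi$ are distinct and grow at least exponentially. Moreover,
\[
\frac{\ln q_j^2}{2a_j+b_j}\longrightarrow\frac{2\theta\ell}{1+\theta}=\eta_C\ge\gamma,
\]
so $\psi$ has radius of convergence $e^{-\eta_C}$. By Fabry's theorem, $\psi$ has no holomorphic continuation across any arc of that circle. Since poles are isolated, it has no meromorphic continuation either. So $\re\alpha=\eta_C$ is a natural boundary for $F_C$ and for $g_C$, which completes the proof of Theorem~\ref{main2}.
\end{example}

\begin{thebibliography}{99}

\bibitem{Bea}
M.-P. B\'eal. Puissance ext\'erieure d'un automate d\'eterministe, application au calcul de la fonction z\^eta d'un syst\`eme sofique. {\em RAIRO Inform. Th\'eor. Appl.}, 29:85--103, 1995.

\bibitem{Ber}
A. Bertrand. Specification, synchronisation, average length. In {\em Coding theory and applications}, Lecture Notes in Comput. Sci. 311, pages 86--95. Springer, 1988.

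\bibitem{BH}
F. Blanchard and G. Hansel. Syst\`emes cod\'es. {\em Theoret. Comput. Sci.}, 44:17--49, 1986.

\bibitem{Buz}
J. Buzzi. Subshifts of quasi-finite type. {\em Invent. Math.}, 159:369--406, 2005. arXiv:math/0305164.

\bibitem{Cl}
V. Climenhaga. Specification and towers in shift spaces. {\em Comm. Math. Phys.}, 364:441--504, 2018.

\bibitem{CP}
V. Climenhaga and R. Pavlov. One-sided almost specification and intrinsic ergodicity. {\em Ergodic Theory Dynam. Systems}, 39:2456--2480, 2019.

\bibitem{CT}
V. Climenhaga and D. J. Thompson. Intrinsic ergodicity beyond specification: $\beta$-shifts, $S$-gap shifts, and their factors. {\em Israel J. Math.}, 192:785--817, 2012.

\bibitem{GJ}
I. P. Goulden and D. M. Jackson. An inversion theorem for cluster decompositions of sequences with distinguished subsequences. {\em J. London Math. Soc. (2)}, 20:567--576, 1979.

\bibitem{Gur}
B. M. Gurevich. Shift entropy and Markov measures in the space of paths of a countable graph. {\em Dokl. Akad. Nauk SSSR}, 192:963--965, 1970.

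\bibitem{Hed}
C. E. Hedges. Finite-core exhaustion and the failure of strict sequential-pressure approximation in coded shifts. arXiv:2609.09406, 2026.

\bibitem{Kel}
G. Keller. Circular codes, loop counting, and zeta-functions. {\em J. Combin. Theory Ser. A}, 56:75--83, 1991.

\bibitem{KLW}
T. Kucherenko, M. L\'opez, and C. Wolf. Computability of $\mathcal{G}$-Bernoulli measures and measures of maximal entropy on coded shift spaces. arXiv:2601.15548, 2026.

\bibitem{KSW}
T. Kucherenko, M. Schmoll, and C. Wolf. Ergodic theory on coded shift spaces. {\em Adv. Math.}, 457:109913, 2024.

\bibitem{LM}
D. Lind and B. Marcus. {\em An Introduction to Symbolic Dynamics and Coding}. Cambridge University Press, 1995.

\bibitem{Man}
A. Manning. Axiom A diffeomorphisms have rational zeta functions. {\em Bull. London Math. Soc.}, 3:215--220, 1971.

\bibitem{Pav}
R. Pavlov. On entropy and intrinsic ergodicity of coded subshifts. {\em Proc. Amer. Math. Soc.}, 148:4717--4731, 2020. arXiv:1803.05966.

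\bibitem{Rem}
R. Remmert. {\em Classical Topics in Complex Function Theory}. Graduate Texts in Mathematics 172. Springer, 1998.

\bibitem{Rue}
S. Ruette. On the Vere-Jones classification and existence of maximal measures for countable topological Markov chains. {\em Pacific J. Math.}, 209:366--380, 2003.

\bibitem{Th}
K. Thomsen. On the ergodic theory of synchronized systems. {\em Ergodic Theory Dynam. Systems}, 26:1235--1256, 2006.

\end{thebibliography}

\end{document}
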